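# Colored-Gaussian Multiple Descriptions: A Short Proof of the Two-Parameter Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Østergaard, Kochman and Zamir showed that the symmetric two-description rate-distortion function (RDF) of a colored Gaussian source is governed by two Lagrange parameters, through one particular root of a cubic. Their proof combines the Karush-Kuhn-Tucker (KKT) conditions with a long study of the discriminant of that cubic. We give a short proof. Global optimality and uniqueness follow from the inequality $e^z\ge 1+z$, and the root is singled out as the solution of a monotone equation. The same argument covers parallel sources and stationary sources, with bounded or unbounded spectrum, and needs no eigenvalue asymptotics. It also shows that every non-degenerate distortion pair is reached by some choice of the parameters.

## I. Introduction

In multiple-description (MD) coding, a source is represented by two messages, either of which may be lost. A side decoder works from one message, and the central decoder works from both. We consider the *symmetric* problem, in which the two rates are equal and so are the two side distortions.

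El Gamal and Cover [2] gave an achievable region for memoryless sources, and Ozarow [3] proved it optimal for a white Gaussian source under mean-squared error. Chen, Tian and Diggavi [4] treated stationary Gaussian sources. They expressed the RDF as a spectral average of Ozarow's function, minimized over all ways of distributing the two distortions across frequency. This leaves an infinite-dimensional optimization problem.

Østergaard, Kochman and Zamir [1] solved that problem in the symmetric case. They described each frequency by two noise variances, $\Theta_+$ and $\Theta_-$, and found the optimal variances explicitly in terms of two parameters. Their derivation uses necessary conditions for optimality, so all competing candidates must be eliminated. This takes an examination of the three faces of the feasible region, a Hessian computation, a factorization of the discriminant of a cubic, and estimates on the unwanted roots that involve a polynomial of degree seven [1, Appendices B and C]. The passage to stationary sources, through Szegő's theorem, is given in outline. We know of no simpler proof in the literature.

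In this paper we use a sufficient condition instead, so that there are no competing candidates. The proof rests on two observations.

1. The rate is linear in $(\log\Theta_+,\log\Theta_-)$, and both distortions are sums of exponentials of linear forms in these variables. Hence the Lagrangian lies above its tangent planes.
2. Before its denominators are cleared, the cubic reads $h(y)=1$ with $h$ increasing. Hence the relevant root is always the smallest one.

The variables $\Theta_\pm$, the stationarity equations and the final formulas are due to [1], but we use none of its results without proof. Logarithmic variables are the standard device of geometric programming [5], which Chiang and Boyd [6] applied to single-description rate-distortion problems. For white sources, Østergaard and Zamir [7] optimized a noise spectrum by the related arithmetic-geometric mean inequality. Our use of multipliers is ordinary Lagrangian sufficiency [8] and duality [9, Ch. 5]. The contribution here is the observation that these tools settle the colored problem in a few lines.

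Section II recalls the results of [3] and [4], which are also the starting point of [1]. Section III changes variables, and Section IV proves the main theorem. Section V connects it to the time-domain test channel, and Section VI concludes. Two routine calculations are placed in the appendices.

## II. Preliminaries

### A. Sources and Symmetric MD Coding

We describe a zero-mean Gaussian source by a function $\eta\ge0$, whose values we call *levels*, and by an average $\langle\cdot\rangle$.

- For $K$ parallel sources, $\eta(1),\dots,\eta(K)$ are the variances, and $\langle f\rangle=\frac1K\sum_k f(k)$.
- For a correlated vector, $\eta(1),\dots,\eta(K)$ are the eigenvalues of the covariance matrix. The Karhunen-Loève transform is orthogonal, so this case reduces to the previous one.
- For a stationary process, $\eta(\omega)=S_X(e^{j\omega})$ is the power spectral density, and $\langle f\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}f(\omega)\,d\omega$.

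We assume only that $0<\langle\eta\rangle<\infty$. Logarithms are natural, and inequalities between pairs are coordinatewise.

Let $D=(D_S,D_C)$ be a pair of positive numbers. The symmetric MD RDF $\mathcal R(D)$ is the least rate per description at which long block codes can achieve mean-squared error $D_S$ at each side decoder and $D_C$ at the central decoder. The pair $D$ is *non-degenerate* if no other pair $D'\le D$ has the same rate.

### B. Known Results in the Quadratic-Gaussian Case

For a white source of variance $\eta>0$, the non-degenerate pairs are the positive pairs $(d_S,d_C)$ with

$$
d_S\le\eta,\qquad 2d_S-\eta\le d_C\le\Big(\frac2{d_S}-\frac1\eta\Big)^{-1}. \tag{1}
$$

On this set the RDF is [3]

$$
R_{\rm white}(\eta,d_S,d_C)=\frac14\log\frac{\eta(\eta-d_C)^2}{4d_C(d_S-d_C)(\eta-d_S)}, \tag{2}
$$

with the value $0$ at $d_S=d_C=\eta$. Any other positive pair has the same rate as the pair obtained by lowering its slack coordinates until (1) holds. A level $\eta=0$ contributes neither rate nor distortion.

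For a stationary source, the symmetric case of [4, Theorem 4] states that

$$
\mathcal R(D)=\inf\big\{\langle R_{\rm white}(\eta,d_S,d_C)\rangle:\ \langle d_S\rangle\le D_S,\ \langle d_C\rangle\le D_C\big\}, \tag{3}
$$

where $d_S$ and $d_C$ range over measurable functions. By the preceding paragraph, they may be required to satisfy (1) wherever $\eta>0$. For parallel sources, the theorem of [1] is formulated as the solution of the same problem (3) with the finite average, and we formulate ours in the same way. The task is to solve (3).

## III. The Allocation Problem in Differential Form

We use the noise variances of [1], normalized by the level: $\Theta_+=\eta x$ and $\Theta_-=\eta y$. Let

$$
T=\{(x,y):0<x\le y\le\tfrac12\}.
$$

**Proposition 1 (Change of variables).** *For $\eta>0$, the equations*

$$
d_S=\eta(x+y),\qquad d_C=\frac{\eta x}{1-y} \tag{4}
$$

*define a bijection from $T$ onto the pairs satisfying (1), and under it $R_{\rm white}=-\frac14\log(4xy)$.*

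*Proof:* See Appendix A. ∎

An *allocation* $\theta=(x,y)$ is a measurable assignment of a point of $T$ to each component or frequency. Its rate and distortion pair are

$$
R(\theta)=\Big\langle-\frac14\log(4xy)\Big\rangle,\qquad 
D(\theta)=\Big(\langle\eta(x+y)\rangle,\ \Big\langle\frac{\eta x}{1-y}\Big\rangle\Big).
$$

The corner $(\frac12,\frac12)$ has zero rate, which takes care of the levels $\eta=0$. Thus (3) becomes

$$
\mathcal R(D)=\inf\{R(\theta):D(\theta)\le D\}. \tag{5}
$$

## IV. Optimal Noise Spectra from Two Parameters

Fix $\lambda=(\lambda_1,\lambda_2)\ge0$, where $\lambda_1$ multiplies the side distortion and $\lambda_2$ the central distortion.[^1] With $\alpha=4\lambda_1\eta$ and $\beta=4\lambda_2\eta$, we have $R(\theta)+\lambda\cdot D(\theta)=\frac14\langle\ell\rangle$, where

$$
\ell(x,y)=-\log(4xy)+\alpha(x+y)+\frac{\beta x}{1-y}.
$$

[^1]: This is the convention in the derivatives and final formulas of [1]. The two labels are interchanged in the display that introduces the Lagrangian there.

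### A. A Single Level

**Definition 1.** Following [1], a level $\eta$ is *supported* if $2(\lambda_1+2\lambda_2)\eta>1$, that is, if $\alpha+2\beta>2$.

**Lemma 1.** *For all $\alpha,\beta\ge0$, the function $\ell$ has a unique minimizer $(x,y)$ on $T$. At an unsupported level it is $(\frac12,\frac12)$. At a supported level, $y$ is the unique solution in $(0,1)$ of*

$$
h(y)\triangleq y\left[\alpha+\frac{\beta}{(1-y)\big(\alpha(1-y)+\beta\big)}\right]=1, \tag{6}
$$

*and*

$$
x=\frac{1-y}{\alpha(1-y)+\beta}. \tag{7}
$$

*If the level is supported and $\alpha,\beta>0$, then $0<x<y<\frac12$.*

*Proof:* The case $\alpha=\beta=0$ is clear, so we exclude it. Fix $(x,y)\in T$ and write any other point of $T$ as $(xe^s,ye^t)$. Since $e^z>1+z$ for $z\neq0$,

$$
xe^s+ye^t>x+y+xs+yt,
$$

$$
\frac{xe^s}{1-ye^t}=\sum_{k\ge0}xy^ke^{s+kt}>\frac{x}{1-y}+\frac{x}{1-y}\,s+\frac{xy}{(1-y)^2}\,t .
$$

Therefore

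$$
\ell(xe^s,ye^t)-\ell(x,y)>(g_+-1)s+(g_--1)t, \tag{8}
$$

where

$$
g_+=\alpha x+\frac{\beta x}{1-y},\qquad g_-=\alpha y+\frac{\beta xy}{(1-y)^2}.
$$

It is enough to exhibit a point of $T$ at which the right side of (8) is always nonnegative.

*Unsupported level.* Take $x=y=\frac12$. Then $g_+=g_-=\frac\alpha2+\beta\le1$, and every point of $T$ has $s,t\le0$.

*Supported level.* We make $g_+=g_-=1$. The equation $g_+=1$ is (7), and given (7), the equation $g_-=1$ is (6). The bracket in (6) is positive and nondecreasing for $y<1$, so $h'>0$ on $[0,1)$. Moreover,

$$
h(0)=0,\qquad h(\tfrac12)=1+\frac{\alpha(\alpha+2\beta-2)}{2(\alpha+2\beta)}\ge1 .
$$

So (6) has exactly one solution in $(0,1)$. It satisfies $y<\frac12$ if $\alpha>0$, and $y=\frac12$ if $\alpha=0$.

It remains to check that $x\le y$. If $\alpha=0$, then $\beta>1$ and $x=\frac1{2\beta}<y$. If $\alpha>0$, we rewrite $g_+=g_-$ as

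$$
\alpha(y-x)=\frac{\beta x(1-2y)}{(1-y)^2}.
$$

This gives $x\le y$, strictly when $\beta>0$. ∎

Let $\Theta_+(\lambda,\eta)=\eta x$ and $\Theta_-(\lambda,\eta)=\eta y$, where $(x,y)$ is the minimizer. Both equal $\eta/2$ at an unsupported level. At a supported level, (7) says that

$$
\Theta_+=\frac{\eta-\Theta_-}{4(\lambda_1+\lambda_2)\eta-4\lambda_1\Theta_-},
$$

and $\Theta_-=\eta/2$ if $\lambda_1=0$. For $\lambda_1>0$, the next lemma gives $\Theta_-$ in the closed form of [1, Lemma 2].

**Lemma 2.** *Let $\lambda_1>0$ and let $\eta$ be supported. Then $\Theta_-$ is the smallest real root of*

$$
P(\Psi)=\Big(\Psi-\frac1{4\lambda_1}\Big)(\Psi-\eta)\Big(\Psi-\eta-\frac{\lambda_2\eta}{\lambda_1}\Big)+\frac{\lambda_2\eta}{4\lambda_1^2}\Psi .
$$

*Write $P(\Psi)=\Psi^3+a_2\Psi^2+a_1\Psi+a_0$, and set*

$$
p=\frac{a_1}3-\frac{a_2^2}9,\qquad q=\frac{a_1a_2-3a_0}6-\frac{a_2^3}{27},\qquad \Xi=q^2+p^3 .
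$$

*Then, with real cube roots, and with $\phi=\arg(q+j\sqrt{-\Xi})\in(0,\pi)$ when $\Xi<0$,*

$$
\Theta_-=\frac{(2\lambda_1+\lambda_2)\eta}{3\lambda_1}+\frac1{12\lambda_1}+
\begin{cases}
\sqrt[3]{q+\sqrt\Xi}+\sqrt[3]{q-\sqrt\Xi}, & \Xi\ge0,\\[1mm]
-\sqrt{|p|}\,\big(\cos\frac\phi3+\sqrt3\sin\frac\phi3\big), & \Xi<0 .
\end{cases} \tag{9}
$$

*Proof:* See Appendix B. ∎

### B. Parallel Sources and Stationary Processes

Let $\theta_\lambda$ be the allocation that uses the minimizer of Lemma 1 at every level. With $\Theta_\pm=\Theta_\pm(\lambda,\eta)$, its rate and distortion pair are

$$
R_\lambda=\Big\langle\frac12\log\frac{\eta}{2\sqrt{\Theta_+\Theta_-}}\Big\rangle,\qquad
D_\lambda=\Big(\langle\Theta_++\Theta_-\rangle,\ \Big\langle\frac{\eta\,\Theta_+}{\eta-\Theta_-}\Big\rangle\Big),
$$

where the integrands are $0$ at $\eta=0$. The following theorem contains both [1, Theorem 1], on parallel sources, and [1, Proposition 4], on stationary processes.

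**Theorem 1 (Two-parameter form of the symmetric MD RDF).** *For each of the sources of Section II-A:*

*(a) For every $\lambda\ge0$, the rate $R_\lambda$ is finite and $\mathcal R(D_\lambda)=R_\lambda$.*

*(b) For every positive pair $D$, there is a $\lambda\ge0$ with $D_\lambda\le D$ and $\mathcal R(D)=R_\lambda$. Up to null sets, $\theta_\lambda$ is the only optimal allocation for $D$. If $D$ is non-degenerate, then $D_\lambda=D$.*

*Proof:* We first note that the minimizer in Lemma 1 is continuous in $(\alpha,\beta)$. Indeed, comparison with the corner gives $-\log(4xy)\le\alpha+\beta$ at the minimizer. So for bounded parameters the minimizers stay in a compact subset of $T$. Along a convergent sequence of parameters, each of their limit points minimizes the limiting $\ell$, and that minimizer is unique.

In particular, $\theta_\lambda$ is measurable. Its rate integrand lies in $[0,(\lambda_1+\lambda_2)\eta]$ and its distortion integrands lie in $[0,\eta]$. By dominated convergence, $R_\lambda$ and $D_\lambda$ are finite and continuous in $\lambda$.

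Averaging Lemma 1 gives, for every allocation $\theta$,

$$
R(\theta)+\lambda\cdot D(\theta)\ge R_\lambda+\lambda\cdot D_\lambda, \tag{10}
$$

with equality only if $\theta=\theta_\lambda$ almost everywhere. Thus $D(\theta)\le D_\lambda$ forces $R(\theta)\ge R_\lambda$, which proves (a).

For (b), consider the continuous function

$$
J(\lambda)=R_\lambda+\lambda\cdot(D_\lambda-D).
$$

For small $\varepsilon$, the constant allocation $x=y=\varepsilon$ has finite rate and meets both distortion constraints strictly. Using it in (10) shows that $J(\lambda)\to-\infty$ as $|\lambda|\to\infty$. Hence $J$ attains its maximum over the quadrant at some $\lambda$. For any $\mu\ge0$, (10) with $\theta=\theta_\mu$ gives

$$
0\le J(\lambda)-J(\mu)\le(\lambda-\mu)\cdot(D_\mu-D).
$$

Let $\mu$ approach $\lambda$ along the $i$th coordinate from above, and also from below if $\lambda_i>0$. By continuity,

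$$
D_\lambda\le D,\qquad \lambda\cdot(D_\lambda-D)=0 .
$$

So $\theta_\lambda$ is feasible in (5). By (10), every feasible $\theta$ satisfies

$$
R(\theta)\ge R_\lambda+\lambda\cdot(D_\lambda-D(\theta))\ge R_\lambda+\lambda\cdot(D_\lambda-D)=R_\lambda ,
$$

with equality only if $\theta=\theta_\lambda$ almost everywhere. Finally, $D_\lambda\le D$ and $\mathcal R(D_\lambda)=\mathcal R(D)$, so $D_\lambda=D$ when $D$ is non-degenerate. ∎

**Remark 1.** For stationary sources, [1] takes the lower envelope of the points $(R_\lambda,D_\lambda)$. By (a), every one of these points already lies on the RDF.

### C. High-Resolution Limit

The equations $g_+=g_-=1$ also give the limit in [1, Proposition 5], without the condition $\lambda_1/\sqrt[3]{\lambda_2}\to0$ imposed there.

**Proposition 2.** *If $2\lambda_1\eta>1$, then for every $\lambda_2\ge0$, both $4\lambda_1\Theta_-$ and $4(\lambda_1+\lambda_2)\Theta_+$ lie in $\big[1-\frac1{2\lambda_1\eta},\,1\big]$. In particular, at every positive level both tend to $1$ as $\lambda_1\to\infty$.*

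*Proof:* The level is supported, and the two quantities are $\alpha y$ and $(\alpha+\beta)x$. From $g_-=1$ we get $y\le1/\alpha$. From $g_+=1$ we get $1-y\le(\alpha+\beta)x\le1$ and $\beta x/(1-y)\le1$. Hence

$$
0\le1-\alpha y=\frac{\beta x}{1-y}\cdot\frac y{1-y}\le2y\le\frac2\alpha=\frac1{2\lambda_1\eta}. \qquad ∎
$$

## V. Time-Domain Realization

The optimal spectra determine the test channel of [1, Sec. V-B]. For completeness we verify its performance. The construction and the argument are those of [1], and we claim no simplification of this part.

Write $P_e(S)=\exp\langle\log S\rangle$ and assume $P_e(S_X)>0$. Let $\Theta_\pm$ be the spectra of an allocation $\theta$ that is even in $\omega$ and has finite rate, such as $\theta_\lambda$. Define[^2]

$$
\tilde\Theta(e^{j\omega})=\begin{cases}2\Theta_+(e^{j2\omega}),&|\omega|\le\pi/2,\\ 2\Theta_-(e^{j2\omega}),&\pi/2<|\omega|\le\pi,\end{cases}
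$$

so that $P_e(\tilde\Theta)=2\sqrt{P_e(\Theta_+)P_e(\Theta_-)}>0$. The channel has the following components.

- The filters $F$ and $G$ satisfy $|F|^2=1-(\Theta_++\Theta_-)/S_X$ and $G=FS_X/(S_X-\Theta_-)$.
- $U$ is the source, filtered by $F$ and ideally interpolated by a factor of two.
- $Z$ is white Gaussian noise of variance $P_e(\tilde\Theta)$, independent of the source.
- $1+C(z)$ is the monic minimum-phase filter that shapes $Z$ to the spectrum $\tilde\Theta$.
- $A(z)$ is the optimal one-step predictor for $S_X$.

[^2]: The corresponding display in [1] shifts the argument of $\Theta_-$ by $\pi$. The aliasing step below requires the unshifted form.

In the stationary regime, the signals are related by

$$
W=U+C(z)Z-A(z^2)V,\qquad Y=W+Z,\qquad V=Y+A(z^2)V .
$$

The even and odd samples of $Y$ are the two descriptions. A side decoder recovers the corresponding samples of $V$, removes the half-sample offset if there is one, and applies $F^*$. The central decoder applies an ideal half-band lowpass filter to $V$, decimates by two, and applies $G^*$.

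**Theorem 2 ([1, Theorem 3]).** *The side and central error spectra are $\Theta_++\Theta_-$ and $S_X\Theta_+/(S_X-\Theta_-)$, and the scalar mutual information is $I(W[m];Y[m])=R(\theta)$.*

*Proof:* The channel equations give $V=U+(1+C(z))Z$. Decimation aliases $\tilde\Theta$ to $\Theta_++\Theta_-$, while lowpass filtering followed by decimation leaves $\Theta_+$. So each decoder sees the $F$-filtered source in independent noise of spectrum $N$, with $N=\Theta_++\Theta_-$ at the sides and $N=\Theta_+$ at the center. The corresponding Wiener filters are $F^*$ and $G^*$, and their error spectra $S_XN/(|F|^2S_X+N)$ are the stated ones.

The even samples of $V$ have spectrum $|F|^2S_X+\Theta_++\Theta_-=S_X$, and so do the odd samples. Hence $Y=(1-A(z^2))V$ has variance $P_e(S_X)$. Since $W[m]$ depends only on $U$ and on earlier samples of $Z$, it is independent of $Z[m]$. Therefore

$$
I(W[m];Y[m])=\frac12\log\frac{P_e(S_X)}{P_e(\tilde\Theta)}=R(\theta). \qquad ∎
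$$

By Theorem 1, the choice $\theta=\theta_\lambda$ lets this channel attain the RDF at any distortion pair. For the replacement of $Z$ by high-dimensional dithered quantizers, which is unaffected by the present work, see [1, Sec. V-C].

## VI. Conclusions and Discussion

The two-parameter form follows from one tangent-plane inequality and one monotone equation. The inequality is global and holds level by level, so it can be summed over components or integrated over frequency with equal ease. The discriminant, which organizes the original proof, has no role in the optimization. It only decides which classical expression represents the smallest root of the cubic. We have not considered the asymmetric problem.

## Appendix A: Proof of Proposition 1

By scaling, take $\eta=1$. The corner of $T$ corresponds to $(1,1)$, which is the only pair in (1) with $d_S=1$, and both rates vanish there.

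Every other pair in (1) satisfies $0<d_C<d_S<1$. So does the image of every other point of $T$, because $d_S-d_C=y(1-x-y)/(1-y)>0$. For such pairs, (4) has the unique solution

$$
x=\frac{d_C(1-d_S)}{1-d_C}>0,\qquad y=\frac{d_S-d_C}{1-d_C}.
$$

Here $y\le\frac12$ is equivalent to $d_C\ge2d_S-1$, and $x\le y$ is equivalent to $d_C\le d_S/(2-d_S)$. These are the conditions in (1). Finally, $1/(4xy)$ is the argument of the logarithm in (2). ∎

## Appendix B: Proof of Lemma 2

Clearing denominators in (6) gives, for $y<1$,

$$
P(\eta y)=\frac{\eta^3}{\alpha^2}(1-y)\big(\alpha(1-y)+\beta\big)\big(h(y)-1\big).
$$

The factors in front of $h(y)-1$ are positive. Also, $h\le0$ for $y\le0$, and $h'>0$ on $[0,1)$. Hence $\Theta_-$ is the only root of $P$ in $(-\infty,\eta)$, and it is simple.

The substitution $\Psi=u-a_2/3$ turns $P=0$ into $u^3+3pu-2q=0$, and $-a_2/3$ is the sum of the first two terms of (9). We apply the classical formulas for a cubic.

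If $\Xi>0$, Cardano's expression in (9) is the only real root. If $\Xi=0$, the roots are $2\sqrt[3]q$, $-\sqrt[3]q$ and $-\sqrt[3]q$. Only the first can be simple, and it equals Cardano's expression. If $\Xi<0$, the roots are $2\sqrt{|p|}\cos\frac{\phi+2\pi k}3$ for $k=0,1,2$. Since $0<\phi<\pi$, the smallest is the one with $k=1$, and $2\cos\frac{\phi+2\pi}3=-\cos\frac\phi3-\sqrt3\sin\frac\phi3$. ∎
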